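\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\K}{{\cal K}}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\begin{titlepage}
\vspace*{2cm}
\centerline{\Large\bf Janus Black Holes with Many Interfaces}
\vspace{2cm}
\centerline{\bf Abstract}
\vspace{0.75cm}
\noindent
Static $AdS_3$ black holes of the Einstein-dilaton system are shown to exist for any finite array of Janus interfaces, on a line or on a circle, at any temperature. The jumps of the dilaton may have arbitrary sizes, signs and positions. Previously only the single interface was known beyond perturbation theory. The proof rests on an a priori estimate which forces the bulk to be negatively curved for all boundary data. Near each interface the solutions approach the exact Janus geometry, and the energy density between interfaces obeys a Casimir bound independent of the jumps. The entropy always exceeds the BTZ entropy. At high temperature the excess tends to the sum of the individual interface entropies. For jumps of one sign on a line it tends at low temperature to the entropy of a single fused interface.
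\end{titlepage}

\section{Introduction}

Janus geometries \cite{BGH1,BGH2} describe conformal field theories in which a marginal coupling jumps across an interface. Bak, Gutperle and Janik \cite{BGJ} found the three dimensional black hole dual to one such interface on an infinite line. They showed that a jump $a$ of the dilaton raises the entropy above its BTZ value by
\begin{equation}\label{SI}
S_I(a)=\frac1{4G}\log\cosh\frac{a}{\sqrt2}\,,
\end{equation}
which is the interface entropy computed from entanglement in \cite{AKTT}. They left the circle with two interfaces as an open problem.

Their solution inherits the $AdS_2$ slicing of the zero temperature geometry, and Estes \cite{Estes} extended it on this basis to general single interfaces, boundaries and junctions. For a black hole with two interfaces this slicing is not available, and one faces nonlinear partial differential equations. The closest earlier work is that of Bak and Min \cite{BakMin}, who solved these equations to second order in the jumps. In section 4 of their paper they propose, without proof, that every piecewise constant boundary dilaton has a regular asymptotically AdS filling. Beyond perturbation theory, pairs of interfaces have been treated in thin brane models \cite{SvR,BP}, where the bulk is locally AdS. Existence theorems for black holes with matter based on the implicit function theorem, such as \cite{CDK}, require small boundary data.

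Here we prove the statement of Bak and Min for all finite and all periodic arrays, with no smallness assumption. This includes the circle with two interfaces. We then extend the entropy formula (\ref{SI}) to these black holes. Two facts make this possible. The gradient of the dilaton is bounded in such a way that the bulk always has negative curvature. In addition, the static equations reduce locally to a single elliptic equation, through which any solution can be compared with Janus.

The results are stated in section \ref{sec2}, and the comparison principle is derived in section \ref{sec3}. Section \ref{sec4} solves the problem with a radial cutoff, and section \ref{sec5} removes the cutoff. The geometry near an interface is identified in section \ref{sec6}. Energy and entropy are treated in section \ref{sec7}, and open questions in section \ref{sec8}. An appendix completes the fixed point argument. Standard elliptic theory (maximum principles, Hopf's lemma, gradient and Schauder estimates) is used as in \cite{GT}.

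\section{Janus system with several interfaces}\label{sec2}

\subsection{Static equations and the single interface}

We work in Euclidean signature with unit AdS radius. The field equations are
\begin{equation}\label{eom}
{\rm Ric}_{ab}+2g_{ab}=\partial_a\phi\,\partial_b\phi\,,\qquad \Box\phi=0\,.
\end{equation}
A static metric has the form $g=N^2d\tau^2+h$. Let $\nabla$, $\Delta$ and $K$ be the connection, Laplacian and Gauss curvature of the two dimensional slice with metric $h$, and put $E=|\nabla\phi|^2$. Then (\ref{eom}) is equivalent to
\begin{equation}\label{static}
K=-1+\tfrac12E\,,\qquad
\nabla_i\nabla_jN=N\big[(1+\tfrac12E)h_{ij}-\partial_i\phi\,\partial_j\phi\big]\,,\qquad
\nabla\cdot(N\nabla\phi)=0\,.
\end{equation}
In particular $\Delta N=2N$. The horizon is the curve $N=0$, where $|\nabla N|$ equals the surface gravity $\kappa=2\pi T$.

The black hole of \cite{BGJ} is
\begin{equation}\label{janus}
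g=dr^2+f(r)\big(d\eta^2+\kappa^2\sinh^2\!\eta\,d\tau^2\big),\qquad
f=\tfrac12\big(1+\sqrt{1-2\gamma^2}\cosh2r\big),\qquad \frac{d\phi}{dr}=\frac\gamma f\,.
\end{equation}
The dilaton runs from $-b$ to $b$, where $\sqrt2\gamma=\tanh\sqrt2b$. Replacing $\kappa\sinh\eta$ by $e^\eta$ gives the zero temperature Janus solution, to which we assign $\kappa=0$. In both cases
\begin{equation}\label{eb}
\tfrac12E=e_b(\phi)\equiv\left(\frac{\cosh\sqrt2b-\cosh\sqrt2\phi}{\sinh\sqrt2b}\right)^2 .
\end{equation}

\subsection{Boundary conditions and results}

Let the boundary coordinate $x$ run over a line or over a circle of length $L$. Let $\phi_0(x)$ be a step function with $n\ge1$ nonzero jumps $a_1,\dots,a_n$ at the points $x_1,\dots,x_n$. We shift the dilaton so that $\max\phi_0=-\min\phi_0=B$. In the proofs we scale to $\kappa=1$. A general temperature is recovered by $x\to2\pi Tx$.

By a \emph{black hole with boundary value $\phi_0$} we mean a smooth complete solution
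\begin{equation}\label{gauss}
g=d\rho^2+J(\rho,s)^2ds^2+N(\rho,s)^2d\tau^2,\qquad 0\le\rho<\infty\,,\qquad\tau\sim\tau+2\pi\,,
\end{equation}
with horizon $\rho=0$ and arc length $s$ along it, which obeys the following condition. There is an increasing homeomorphism $s\mapsto x(s)$ from the horizon onto the boundary line or circle such that, as $\rho\to\infty$,
\begin{equation}\label{bc}
e^{-\rho}N\to\hbox{a positive limit}\,,\qquad J/N\to dx/ds>0\,,\qquad\phi\to\phi_0(x(s))\,,
\end{equation}
locally uniformly away from the points $x(s)=x_i$. The conformal boundary then carries the metric $d\tau^2+dx^2$ and the coupling $\phi_0$. We call the geodesics of constant $s$ \emph{rays}.

\begin{theorem}\label{thm1}
For every such $\phi_0$ and every $T>0$ there is a black hole with boundary value $\phi_0$ and temperature $T$. Its sectional curvatures lie between $-2$ and $-k^2$, where $k^2=1/(4\cosh\sqrt2B)$.
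\end{theorem}

The entropy in excess of BTZ is
\begin{equation}
S_{\rm ex}=\frac1{4G}\int(ds-2\pi T\,dx)\,.
\end{equation}
On a circle this is simply $S-\pi TL/2G$. Let $L_*$ be the length of the shortest interval between two consecutive jumps of opposite sign, with $L_*=\infty$ if there is no such interval.

\begin{theorem}\label{thm2}
The black holes constructed in the proof of Theorem \ref{thm1} have the following properties.
\begin{enumerate}
\item[(a)] Near $x_i$ the solution approaches the zero temperature Janus solution with jump $a_i$, in the sense of section \ref{sec63}. For one interface on a line it is (\ref{janus}).
\item[(b)] On each interval where $\phi_0$ is constant, the energy density is constant and equal to the pressure, and
\begin{equation}\label{casimir}
{\cal E}\ \ge\ \frac{\pi T^2}{4G}-\frac{\pi}{16\,G L_*^2}\,.
\end{equation}
\item[(c)] $0<S_{\rm ex}\le C\,n/G$, where $C$ depends only on $B$.
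\item[(d)] On the line and on the circle,
\begin{equation}\label{high}
\lim_{T\to\infty}S_{\rm ex}=\sum_{i=1}^nS_I(a_i)\,.
\end{equation}
On the line, if the jumps all have the same sign or if they add up to zero,
\begin{equation}\label{low}
\lim_{T\to0}S_{\rm ex}=S_I\Big(\sum_{i=1}^na_i\Big)\,.
\end{equation}
\end{enumerate}
\end{theorem}

The construction involves choices of subsequences, and Theorem \ref{thm2} holds for every choice.

\section{A comparison principle}\label{sec3}

Put $t=N^2$, $R=|\nabla N|$ and
\begin{equation}
u=R^2-N^2 .
\end{equation}
This function is familiar from uniqueness theorems and energy bounds for static vacuum metrics \cite{BGHor,CS,FHW}. It equals $\kappa^2$ on the horizon.

Where $NR>0$, take an orthonormal frame with $e_1=\nabla N/R$ and write $d\phi=p\,e^1+q\,e^2$. By (\ref{static}) the level curves of $N$ have geodesic curvature
\begin{equation}\label{H}
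H=\frac NR\Big(1+\frac{p^2-q^2}2\Big),
\end{equation}
and
\begin{equation}\label{du}
du=\tfrac12E\,dt-2NRp\,d\phi=NR\big[(q^2-p^2)\,e^1-2pq\,e^2\big],\qquad|du|=NRE\,.
\end{equation}
The Hessian of $N$ has eigenvalues $N(1\pm E/2)$, so Bochner's formula gives $\Delta R^2=t(4+E^2)+R^2(2+E)$. Subtracting $\Delta t=2R^2+4t$, we find
\begin{equation}\label{lapu}
\Delta u=E\,(R^2+tE)\,.
\end{equation}
Thus $|\Delta u|$ is locally bounded by a multiple of $|du|$. The strong minimum principle and Hopf's lemma therefore apply to $u$, and $u$ is constant only if $\phi$ is.

Where $q\neq0$ we may use $(t,\phi)$ as coordinates, as was done for numerical purposes in \cite{BGJ}. Equation (\ref{du}) expresses the inverse metric through $u(t,\phi)$:
\begin{equation}\label{inverse}
|\nabla t|^2=4t(t+u)\,,\qquad\nabla t\cdot\nabla\phi=-u_\phi\,,\qquad|\nabla\phi|^2=2u_t\,.
\end{equation}
Also $\Delta\phi=-Rp/N=u_\phi/2t$. Hence (\ref{lapu}) becomes a closed elliptic equation,
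\begin{equation}\label{master}
4t(t+u)\,u_{tt}-2u_\phi u_{t\phi}+2u_tu_{\phi\phi}+\frac{u_\phi^2}{2t}+4t\,u_t(1-u_t)=0\,.
\end{equation}
The Janus solutions have $q\ne0$ throughout the half strip $t>0$, $|\phi|<b$. By (\ref{eb}) they are the solutions
\begin{equation}\label{uhat}
\hat u=\kappa^2+t\,e_b(\phi)\,.
\end{equation}

For a general solution $q$ may vanish, and then these coordinates fail. The next lemma shows that this cannot happen at a point of contact with Janus.

\begin{lemma}\label{touch}
Let $\hat u$ be (\ref{uhat}) for any $\kappa\ge0$ and $b>0$. On an arbitrary static solution, consider $U=u-\hat u(t,\phi)$ on a connected open set where $t>0$ and $|\phi|<b$. If $U$ does not change sign and vanishes at one point, then $U\equiv0$ on this set, and the solution there is locally isometric to that Janus solution.
\end{lemma}

\begin{proof}
At a zero of $U$ both solutions have the same $R>0$. Let $\hat p,\hat q$ be the Janus values of $p,q$ at the same $(t,\phi)$. From (\ref{du}),
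\[
e_1U=NR\,\big[q^2-\hat q^2-(p-\hat p)^2\big].
\]
The zero is an extremum, so $q^2\ge\hat q^2>0$. Near it, $u$ and $\hat u$ are therefore two ordered solutions of (\ref{master}), and they coincide by the strong maximum principle. So the zero set is open and closed. The metrics agree by (\ref{inverse}).
\end{proof}

\section{Black Janus with a cutoff}\label{sec4}

In this section the boundary is a circle. A \emph{cutoff solution} is a solution of (\ref{static}) on an annulus bounded by a horizon with $\kappa=1$ and by an outer curve $N=\Lambda$. On the outer curve the length element is $\Lambda\,dx$ and $\phi=\psi(x)$, where $\psi$ is a given smooth function of period $L$ with
\begin{equation}\label{psi}
|\psi|\le B\,,\qquad|\psi'|\le\Lambda/10\,,\qquad|\psi''|\le\Lambda^2/10\,.
\end{equation}
The maximum principle gives $|\phi|\le B$, and Hopf's lemma gives $R>0$ on the outer curve.

\subsection{The curvature bound}

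\begin{lemma}\label{pinch}
Every cutoff solution satisfies $E\le2-2k^2$.
\end{lemma}

\begin{proof}
Let $\mu(\phi)=\cosh(\sqrt2\phi)/(2\cosh\sqrt2B)$. Then $2k^2\le\mu\le\frac12$, $|\mu'|\le1/\sqrt2$ and $\mu''=2\mu$. We show that $\Psi=E+\mu(\phi)$ is at most $2$.

Bochner's formula in three dimensions and (\ref{eom}) give $\Box E\ge2E(E-2)$. Therefore
\[
\Box\Psi\ge2E\,(\Psi-2)\,.
\]
Suppose $\max\Psi>2$. At the maximum $E>3/2$, so $\Box\Psi>0$ there. The horizon is interior to the three dimensional manifold, so the maximum must lie on the outer curve.

Let a dot denote the derivative with respect to length along that curve. By (\ref{psi}) we have $|q|,|\dot q|\le1/10$, and hence $|p|>1.2$ at the maximum. The condition $\dot\Psi=0$ reads $p\dot p=-q\dot q-\mu'q/2$, so $|\dot p|<1/10$. In the frame $e_1,e_2$ the Hessian of $\phi$ is
\[
\phi_{12}=\dot p-Hq\,,\qquad\phi_{22}=\dot q+Hp\,,\qquad\phi_{11}=-\phi_{22}-Rp/N\,.
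\]
Since $p^2>q^2$, (\ref{H}) gives $H\ge N/R$ and $H+R/N\ge2$. Thus
\[
\tfrac12e_1\Psi=q\dot p-p\dot q-HE-\frac RNp^2+\tfrac12\mu'p\ \le\ 0.01+0.46\,|p|-2p^2<0\,.
\]
The outward derivative cannot be negative at a maximum.
\end{proof}

In three dimensions the Ricci tensor determines the curvature. The plane orthogonal to a unit vector $v$ has sectional curvature $-1+E/2-(v\cdot\nabla\phi)^2$, which lies in $[-2,-k^2]$ by the lemma. Also $H>0$, so the outer boundary is convex.

\subsection{Gaussian coordinates}

The horizon is a geodesic in a negatively curved surface with convex boundary. The coordinates (\ref{gauss}) therefore cover the whole slice. With a prime for $\partial_\rho$ and $v_s=\partial_s\phi/J$, equations (\ref{static}) give
\begin{equation}\label{ode}
J''=(1-\tfrac12E)J\,,\qquad N''=(1-\tfrac12E+v_s^2)N\,,\qquad(\partial_sN/J)'=-N\phi'v_s\,.
\end{equation}
At $\rho=0$ we have $J=N'=1$ and $J'=N=0$. Since $k^2\le J''/J\le1$ and $k^2\le N''/N\le2$, it follows that
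\begin{equation}\label{growth}
N'\ge\max(1,kN)\,,\qquad J\le\cosh\rho\,,\qquad J(\rho,s)\ge J(\rho_0,s)\cosh k(\rho-\rho_0)
\end{equation}
for $\rho\ge\rho_0$. In particular the slice is a region $0\le\rho\le\rho_c(s)$.

The Wronskian $W=N'J-NJ'$ obeys $W'=NJv_s^2\ge0$. Therefore
\begin{equation}\label{wronski}
W\ge1\,,\qquad \frac NJ=\int_0^\rho\frac{W}{J^2}\,d\rho\ \ge\ \tanh\rho\,.
\end{equation}
Along a gradient line of $N$, (\ref{du}) gives $du/dt\le E/2$. Integrating from the horizon,
\begin{equation}\label{uupper}
u\le1+(1-k^2)\,t\,.
\end{equation}
So $1\le R^2\le1+2N^2$, and $|\nabla\log N|\le2$ for $\rho\ge1$.

Let $\vartheta$ be the angle from $\partial_\rho$ to $\nabla N$. Then $\cos\vartheta=N'/R$ is bounded below in terms of $k$. Following each ray to the outer curve defines a map $x(s)$, with
\begin{equation}\label{xprime}
\frac{dx}{ds}=\frac{J}{N\cos\vartheta}\bigg|_{\rho=\rho_c(s)} .
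\end{equation}

\subsection{Existence}\label{sec43}

\begin{lemma}\label{exist}
A cutoff solution exists for all $\Lambda,L>0$ and all $\psi$ obeying (\ref{psi}).
\end{lemma}

\begin{proof}
We use the Leray--Schauder theorem \cite{LS} in the following form. Let ${\cal T}_\lambda$, $0\le\lambda\le1$, be a continuous compact homotopy of maps on a Banach space, whose fixed points are bounded uniformly in $\lambda$. Suppose ${\cal T}_0$ has exactly one fixed point, and $1-D{\cal T}_0$ is injective there. Then ${\cal T}_1$ has a fixed point.

Double the slice across the horizon and write
\[
h=e^{2\sigma}(Y^2dy^2+dz^2)\,,\qquad-1\le y\le1\,,\qquad z\sim z+1\,.
\]
Put $\partial_\nu=Y^{-1}\partial_y$ and $\Delta_0=\partial_\nu^2+\partial_z^2$. The Banach space consists of the triples $(\sigma,\phi,\log Y)$ with $\sigma,\phi$ of class $C^{1,\alpha}$ and even in $y$, for a fixed $0<\alpha<1$. The image $(\tilde\sigma,\tilde\phi,\log\tilde Y)$ under ${\cal T}_\lambda$ is defined in four steps.
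\begin{enumerate}
\item Solve $\Delta_0N=2e^{2\sigma}N$ with $N=\pm\Lambda$ at $y=\pm1$. Then $N$ is odd and of class $C^{3,\alpha}$. By Hopf's lemma $N/y>0$ everywhere and $N_\nu>0$ at $y=\pm1$.
\item On $y=1$ let $x(z)=L\int_0^ze^\sigma dz\big/\oint e^\sigma dz$. Solve $\nabla\cdot(N\nabla\tilde\phi)=0$ with $\tilde\phi=\lambda\psi(x(z))$ at $y=1$. If $y$ is regarded as the radius of a disc, this is a uniformly elliptic Dirichlet problem on a solid torus, with drift $\nabla\log(N/y)$. Its solution is an even $C^{2,\alpha}$ function.
\item Solve $\Delta_0\tilde\sigma=e^{2\sigma}-\frac12(\phi_\nu^2+\phi_z^2)$ for even $\tilde\sigma$, with Dirichlet data at $y=1$ fixed by
\begin{equation}\label{sigmabc}
\partial_z(\tilde\sigma-\log N_\nu)=\frac{\Lambda\tilde\phi_\nu\tilde\phi_z}{N_\nu}-c_0\,,\qquad\oint e^{\tilde\sigma}dz=\Lambda L\,.
\end{equation}
The constant $c_0$ is chosen so that the right side of the first equation has mean zero.
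\item Put $\log\tilde Y=\log Y+\oint_{y=0}\log(e^{-\sigma}N_\nu)\,dz$.
\end{enumerate}
By the Schauder estimates this homotopy is continuous and sends bounded sets to sets bounded in $C^{2,\alpha}$. It is therefore compact.

We claim that each fixed point is a cutoff solution with data $\lambda\psi$. It is smooth by iteration of the same estimates. It satisfies the dilaton equation, $K=-1+E/2$ and $\Delta N=2N$. It remains to show that the traceless tensor
\[
\Theta_{ij}=\nabla_i\nabla_jN+N\partial_i\phi\,\partial_j\phi-N(1+\tfrac12E)h_{ij}
\]
vanishes. Its divergence is $(K+1-E/2)\,\partial_jN=0$. As for the Hopf differential of a harmonic map, $\Theta_{\nu\nu}$ and $\Theta_{\nu z}$ are then conjugate harmonic functions. Explicitly,
\[
\Theta_{\nu z}=N_{\nu z}-\sigma_zN_\nu-\sigma_\nu N_z+N\phi_\nu\phi_z\,.
\]
By (\ref{sigmabc}) this equals $c_0N_\nu$ on $y=\pm1$. If $c_0\ne0$, it has a strict sign everywhere. But on $y=0$ it equals $N_\nu\,\partial_z\log R$, which vanishes where $R$ is largest. Hence $c_0=0$ and $\Theta_{\nu z}\equiv0$. Then $\Theta_{\nu\nu}$ is constant, and it vanishes because it is odd in $y$. Moreover $R$ is constant on the horizon, and step 4 makes it equal to one. This proves the claim.

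Lemma \ref{pinch} thus applies to all fixed points. Appendix \ref{app} deduces from it that they are uniformly bounded, and verifies the condition at $\lambda=0$.
\end{proof}

\section{Black Janus at arbitrary jumps --- Removing the cutoff}\label{sec5}

Let $\psi$ be obtained from $\phi_0$ by replacing each jump by a smooth transition of fixed shape and width $\Lambda^{-1/2}$, inside which $\psi'\ne0$. Then (\ref{psi}) holds for large $\Lambda$. We need estimates uniform in $\Lambda$.

We unwrap the coordinate $s$ and write $\psi_c(s)=\psi(x(s))$. In section \ref{sec51} the positive constants $c,C$ depend only on $B$. Afterwards they may also depend on a bound for the variation of $\phi_0$ over intervals of unit length.

\subsection{Decay of the dilaton gradient}\label{sec51}

The following is a version of the barrier method of Anderson and Schoen \cite{AS}. Put $\delta=k/2$.

\begin{lemma}\label{barrier}
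Let $\xi(s)\ge\psi_c(s)$ be continuous, with $\xi\ge B$ outside a compact set. Suppose that its oscillation on each unit ball centred at height $\rho$ is at most $Ae^{-\delta\rho}$. Then $\phi\le\xi+CAe^{-\delta\rho}$.
\end{lemma}

\begin{proof}
Let $w=e^{-\delta\rho}$. Since $\Box\rho\ge N'/N\ge2\delta$, we have $\Box w\le-\delta^2w$. This holds weakly across the horizon, where $w$ has a conical maximum. We may assume that $M=\sup(\phi-\xi)/w$ is positive. It is then attained at a point $P$ off the outer boundary.

Let $d$ be the three dimensional distance from $P$. The curvature bound gives $\Box d^2\le C$ for $d\le1$. For a small constant $c$ the function
\[
\phi-\xi(P)-Mw-cMw(P)\,d^2
\]
is therefore subharmonic for $d\le1$, and it vanishes at $P$. It is at most $Aw(P)-cMw(P)$ on the sphere $d=1$. It is at most $Aw(P)-e^{-\delta}Mw(P)$ on any part of the outer boundary inside the ball. The maximum principle now gives $M\le CA$.
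\end{proof}

Fix $P_0=(\rho_0,s_0)$ with $\rho_0\ge1$, and let $\zeta(s)$ be signed length from $P_0$ along the curve $\rho=\rho_0$. Assume $N(P_0)\le c\Lambda$, so that the arc $|\zeta|\le2$ lies in the slice. By (\ref{growth}), $|\nabla\zeta|\le2e^{-k(\rho-\rho_0)}$ above this arc.

Suppose that $|\psi_c(s)-\psi_c(s_0)|\le m|\zeta|$ for $|\zeta|\le1$. Apply Lemma \ref{barrier} to $\pm\phi$ with
\[
\xi=\pm\psi_c(s_0)+(m+2B)\min(|\zeta|,1)\,,\qquad A=C(1+m)e^{\delta\rho_0}.
\]
This bounds $\phi-\psi_c(s_0)$ on unit balls centred on the ray $s=s_0$. The gradient estimate for harmonic functions then gives, on that ray,
\begin{equation}\label{decay}
|\phi-\psi_c(s_0)|+|\nabla\phi|\le C(1+m)\,e^{-\delta(\rho-\rho_0)},\qquad\rho\ge\rho_0\,.
\end{equation}
The gradient bound holds at distance at least one from the outer curve. The rest of the ray has bounded length by (\ref{growth}) and (\ref{uupper}). If $m=0$, the boundary gradient estimate extends (\ref{decay}) to the outer curve, whose curvature is bounded.

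Similarly, if $\psi_c$ is constant for $|s-s_0|\le d$, the choice $\xi=\pm\psi_c(s_0)+2B\min(|s-s_0|/d,1)$ gives
\begin{equation}\label{tail}
|\nabla\phi|\le C\,d^{-1}e^{-\delta\rho}
\end{equation}
on the ray $s=s_0$, away from the outer curve.

\subsection{The boundary-horizon map}

A transition of small width in $x$ could a priori occupy a long piece of the horizon. The next lemma excludes this.

\begin{lemma}\label{shadow}
The rays through the arc $|\zeta|\le\frac12$ end on an $x$ interval whose length lies between $c/N(P_0)$ and $C/N(P_0)$.
\end{lemma}

\begin{proof}
The ratio $J/N$ decreases along rays, so (\ref{xprime}) gives $dx\le C\,d\zeta/N(P_0)$ for $|\zeta|\le2$. This proves the upper bound. It also shows that $\psi_c$ has variation at most $C$ on $|\zeta|\le2$.

Apply the Hardy--Littlewood maximal inequality to the measure $|d\psi_c|$. The points of $|\zeta|\le\frac12$ at which the hypothesis of (\ref{decay}) fails have measure at most $C/m$. Fix $m$ so that this is at most $\frac12$. On the rays through the remaining points, $\int_{\rho_0}^{\rho_c}E\,d\rho\le C$.

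By (\ref{ode}) the positive function $D=\partial_\rho\log(N/J)$ obeys
\[
D'+\Big(\frac{N'}N+\frac{J'}J\Big)D=v_s^2\,.
\]
On these rays, therefore, $k\int_{\rho_0}^{\rho_c}D\le D(\rho_0)+\int_{\rho_0}^{\rho_c}E\le C$. So $J/N$ drops by a bounded factor, and $dx\ge c\,d\zeta/N(P_0)$ on at least half of the arc.
\end{proof}

Suppose a ray ends at $x$ distance at least $d$ from all transitions, with $d\le1$. Choose $P_0$ on it with $N(P_0)$ a large fixed multiple of $1/d$. Then $m=0$. Since $N'/N\le2$, (\ref{decay}) becomes, for large $\Lambda$,
\begin{equation}\label{decayx}
|\phi-\phi_0(x)|+|\nabla\phi|\le C\,(Nd)^{-\delta/2}.
\end{equation}

\subsection{Proof of Theorem \ref{thm1}}\label{sec53}

Start with the circle. The maps $x(s)$ are uniformly Lipschitz by Lemma \ref{shadow}'s upper estimate at $\rho_0=1$. An $s$ interval of length $\epsilon$ has at least unit length at any height with $\cosh k\rho_0\ge1/\epsilon$, and there $N\le e^{2\rho_0}$. By Lemma \ref{shadow}, the length of its image is bounded below by a positive function of $\epsilon$ for all large $\Lambda$. So the horizon length stays between two positive constants, and along a subsequence $x(s)$ converges to a homeomorphism.

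The unwrapped three dimensional manifolds are simply connected with pinched negative curvature, so they do not collapse. Elliptic regularity for (\ref{eom}) in harmonic coordinates bounds all derivatives of $\phi$ and of the curvature away from the cutoff. Along a further subsequence, $J$, $N$ and $\phi$ converge smoothly on compact sets to a complete solution (\ref{gauss}) with the stated curvature bounds.

On a compact set of rays that avoids the interfaces, (\ref{decay}) gives $E\le Ce^{-2\delta\rho}$ up to the cutoff, uniformly in $\Lambda$. By (\ref{ode}), $e^{-\rho}J$ and $e^{-\rho}N$ then approach positive limits at a uniform rate, and $\partial_sN/(JN)$ tends to zero. Hence $\vartheta\to0$ on the outer curve. Equations (\ref{xprime}) and (\ref{decayx}) now give the boundary conditions (\ref{bc}).

For the line, place the interfaces on a circle of length $L$, adding one jump at the opposite point if needed. None of the constants depends on $L$ when $L$ is large. The same compactness argument gives a solution as $L\to\infty$. \qed

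\medskip
The estimates of this section pass to these limits. They also pass to further limits in which interfaces merge or move off to infinity.

\section{The geometry near an interface}\label{sec6}

\subsection{A lower bound on $u$}

\begin{lemma}\label{ulow}
The constructed solutions obey $u\ge1-\pi^2/L_*^2$ everywhere.
\end{lemma}

\begin{proof}
Consider a cutoff solution with $\min u<1$. By section \ref{sec3} the minimum lies on the outer curve, where $\dot u=0$ and $e_1u<0$. By (\ref{du}) this means $q=0$ and $p\ne0$. So the minimum lies on a closed interval on which $\psi$ is constant.

On this interval $u$ is constant, so each of its points is a minimum and $p$ keeps a strict sign. Just outside either end, $\dot u=-2NRpq$ must make $u$ increase away from the interval. Hence the two adjacent jumps have opposite signs, and the length of the interval is $L'\ge L_*-2\Lambda^{-1/2}$.

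Along the interval $R$ is constant and $H\ge\Lambda/R$. In the coordinates (\ref{gauss}) we have $H=\dot\vartheta+(J'/J)\cos\vartheta$, and (\ref{wronski}) gives
\[
\frac{J'}J=\frac{N'}N-\frac W{NJ}\le\frac{R\cos\vartheta}\Lambda-\frac{\tanh\rho_c}{\Lambda^2}\,.
\]
The length element is $\Lambda\,dx$, so $Z=R\tan\vartheta$ obeys
\begin{equation}
\frac{dZ}{dx}\ \ge\ \frac{\Lambda^2}{R^2}Z^2+\frac R\Lambda\tanh\rho_c-u\,.
\end{equation}
A function with $dZ/dx\ge A_1Z^2+A_2$, for positive constants $A_1,A_2$, cannot stay finite over a length greater than $\pi/\sqrt{A_1A_2}$. Therefore
\[
u\ \ge\ \frac R\Lambda\tanh(\min\rho_c)-\frac{\pi^2R^2}{\Lambda^2L'^2}\,.
\]
Since $R^2=\Lambda^2+u<\Lambda^2+1$, this first shows that $u$ is bounded below. Then $R/\Lambda\to1$, and the claim follows as $\Lambda\to\infty$. For the line, the intervals created by closing it up become infinitely long and drop out.
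\end{proof}

\subsection{Rigidity of the Janus solution}

A \emph{pointed solution} is a complete static solution with a base point on its slice. We rescale $N$ so that $t+\kappa^2=1$ at the base point, with $\kappa=0$ if there is no horizon. Convergence means smooth convergence of $h,N,\phi$ within bounded distance of the base point. By section \ref{sec53} and (\ref{uupper}), any sequence of base points in the unwrapped constructed solutions has a convergent subsequence.

\begin{lemma}\label{rigid}
Let $\K$ be a compact family of pointed solutions, closed under changes of base point. Suppose that every member satisfies $\sup|\phi|=b>0$ and
\begin{equation}\label{twosided}
\kappa^2\le u\le\kappa^2+(1-k^2)\,t\,.
\end{equation}
Then every member with nonconstant dilaton is the Janus solution with parameters $\kappa$ and $b$.
\end{lemma}

\begin{proof}
For positive $\theta\neq1$ let $\omega=(u-\theta^2\kappa^2)/t$, evaluated at the base point. This is a continuous map from $\K$ to $[-\infty,\infty]$, and it is infinite exactly on the horizon.

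First take $\theta>1$. We have $\omega\le1-k^2$, while $e_{b'}\to1$ uniformly on $[-b,b]$ as $b'\to\infty$. So $\omega<e_{b'}(\phi)$ on $\K$ for large $b'$. Decrease $b'$, and suppose that equality first occurs at some $b'>b$. By Lemma \ref{touch}, some member has $u=\theta^2\kappa^2+te_{b'}(\phi)$ wherever $t>0$. If $\kappa>0$ this contradicts $u=\kappa^2$ on the horizon. If $\kappa=0$, then $E=2e_{b'}(\phi)$ is bounded away from zero on a complete surface, which is impossible for bounded $\phi$. Letting $b'\to b$ and $\theta\to1$, we obtain $u\le\kappa^2+te_b(\phi)$.

Now take $\theta<1$. At points with $|\phi|<b$ we have $\omega>0$. For $\kappa>0$ this follows from (\ref{twosided}). For $\kappa=0$, a zero of $u$ would be an interior minimum. Then $\phi$ would be constant, contrary to $\sup|\phi|=b$.

By compactness, for small $b'$ we therefore have $\omega>e_{b'}(\phi)$ at all base points with $|\phi|\le b'$. Increase $b'$, and suppose that equality first occurs at some $b'<b$. It must occur where $|\phi|<b'$. By Lemma \ref{touch} it holds on a whole component of $\{t>0,\ |\phi|<b'\}$. Since $\sup|\phi|=b$, this component has a boundary point with $t>0$ and $|\phi|=b'$. There $\omega=0$, a contradiction. Hence $u\ge\kappa^2+te_b(\phi)$.

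If $\phi$ is not constant, then $|\phi|<b$ everywhere. By Lemma \ref{touch} the map $(t,\phi)$ is a local isometry to the Janus slice. It is a covering by completeness, and hence an isometry.
\end{proof}

\subsection{Proof of Theorem \ref{thm2}(a)}\label{sec63}

The precise statement is as follows. Take base points with $N\to\infty$ and $x\to x_i$, at which $\phi$ tends to a value strictly between the two adjacent values of $\phi_0$. Then the pointed solutions converge to the zero temperature Janus solution with $2b=|a_i|$.

Shift the adjacent values to $\pm b$. Let $\K$ be the set of all limits along base points with $N\to\infty$ and $x\to x_i$. It is compact and closed under changes of base point. Its members have $\kappa=0$, and they obey (\ref{twosided}) by (\ref{uupper}) and Lemma \ref{ulow}.

It remains to check that $\sup|\phi|=b$. By Lemma \ref{shadow}, the unit arc through a base point contains a point with $|x-x_i|\ge c/N$. Move outward from this point by a distance $r$. By (\ref{growth}) and (\ref{decayx}), $|\phi|$ then differs from $b$ by at most $Ce^{-k\delta r/2}$. So in every member $|\phi|$ comes arbitrarily close to $b$. The largest value of $|\phi|$ on $\K$ is attained in some member, and there $\phi$ is constant by the maximum principle. This largest value must therefore be $b$, and Lemma \ref{rigid} applies.

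The same argument applies to a solution on the line whose boundary value is $\pm b$ on the two sides of a single point, provided it obeys $u\ge1$ and the estimates of section \ref{sec5}. Here we take for $\K$ the closure of the set of all its pointed versions. For $b>0$, Lemma \ref{rigid} shows that the solution is (\ref{janus}). For $b=0$, the preceding paragraph shows that $\phi\equiv0$, so the solution is BTZ. By Lemma \ref{ulow} this covers the case of one interface. \qed

\section{Thermodynamics and Entropy}\label{sec7}

\subsection{Energy density}

Consider a compact interval of rays that avoids the interfaces. There $J$ and $N$ are comparable to $e^\rho$, and $\Box\rho\to2$. So for each $0<\beta<2$ we have $\Box e^{-\beta\rho}\le-c\,e^{-\beta\rho}$ at large $\rho$. Let $\chi$ be a cutoff function of $s$, smoothed over unit balls as in \cite{AS}, so that $\nabla\chi$ and $\Box\chi$ are $O(e^{-\rho})$.

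If $\phi-\phi_0=O(e^{-\beta\rho})$, the same holds for $\nabla\phi$, and so $\Box[\chi(\phi-\phi_0)]=O(e^{-(\beta+1)\rho})$. On a smaller interval the maximum principle improves the exponent to any $\beta'<2$ with $\beta'\le\beta+1$. Starting from $\beta=\delta$, two such steps give $E=O(e^{-2\beta\rho})$ for every $\beta<2$.

By (\ref{du}), both $\partial_\rho u$ and $\partial_su$ now decay exponentially. So $u$ tends to a constant $u_\infty$ on each interval where $\phi_0$ is constant. The renormalized Brown--York tensor \cite{BK} on the curves of constant $N$ gives the energy density and the pressure,
\begin{equation}
{\cal E}=\lim\frac{N^2(1-H)}{8\pi G}=\frac{u_\infty}{16\pi G}\,,\qquad
{\cal P}=\lim\frac{N(R-N)}{8\pi G}=\frac{u_\infty}{16\pi G}\,.
\end{equation}
With the temperature restored, Lemma \ref{ulow} proves Theorem \ref{thm2}(b).

The second term in (\ref{casimir}) equals the Casimir energy density of global Janus with two antipodal interfaces a distance $L_*$ apart \cite{BakMin}. For jumps of one sign on a line this term is absent, and the pressure between the interfaces is at least the thermal pressure.

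\subsection{Entropy bounds}

By (\ref{wronski}), $dx/ds\le1$. The inequality is strict on every ray on which $E$ is not identically zero. Hence $S_{\rm ex}>0$.

For the upper bound let $I(s)=\int_0^\infty E\,d\rho$. Variation of constants in (\ref{ode}) gives
\begin{align*}
\lim_{\rho\to\infty}2e^{-\rho}J&=1-\tfrac12\int_0^\infty e^{-r}EJ\,dr\ \ge\ 1-\tfrac12I\,,\\
2e^{-\rho}N&\le1+\tfrac12\int_0^\rho e^{-r}EN\,dr\,.
\end{align*}
By Gronwall's inequality $2e^{-\rho}N\le e^{I/4}$. It follows that $dx/ds\ge1-I$. Let $d(s)$ be the distance along the horizon to the nearest ray that ends on an interface. Then (\ref{tail}) yields
\begin{equation}\label{density}
0\ \le\ 1-\frac{dx}{ds}\ \le\ \min\Big(1,\frac{C}{d(s)^2}\Big),
\end{equation}
with $C$ depending only on $B$. Integrating over $s$ proves Theorem \ref{thm2}(c).

\subsection{High and low temperature}

For (\ref{janus}), our boundary-horizon map gives the value (\ref{SI}) found in \cite{BGJ} with two other maps. Indeed, at large $|r|$ the metric tends to BTZ, $f\simeq\cosh^2\tilde r$, with $\tilde r=|r|+\frac14\log(1-2\gamma^2)$. The boundary coordinate is given by $\sinh|x|=1/\sinh\eta$, and in BTZ the ray from the horizon point $\tilde r$ ends at $|x|=\tilde r$. Since $s=r$, we obtain
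\[
\int(ds-dx)=-\tfrac12\log(1-2\gamma^2)=\log\cosh\sqrt2b\,.
\]

Let $T\to\infty$. In units with $\kappa=1$, all separations go to infinity. Centre the solution at the $i$th interface. Every subsequential limit has a single jump $a_i$ and obeys $u\ge1$ by Lemma \ref{ulow}. By section \ref{sec63} it is (\ref{janus}).

The maps $x(s)$ converge locally uniformly. So the integral of $ds-dx$ over the part of the horizon within a distance $d_0$ of this interface tends to its value for (\ref{janus}). By (\ref{density}), the part of the horizon farther than $d_0$ from all interfaces contributes at most $Cn/d_0$, uniformly in $T$. Sending $d_0\to\infty$ proves (\ref{high}).

Now let $T\to0$ on the line, so that the interfaces merge. If the jumps have one sign, then $L_*=\infty$ and $u\ge1$ at every temperature. By section \ref{sec63} the limit is (\ref{janus}) with $2b=|\sum a_i|$. If the jumps add up to zero, the limit is BTZ, since the argument for $b=0$ did not use the lower bound on $u$. In both cases (\ref{density}) controls the tails as before. This proves (\ref{low}) and completes the proof of Theorem \ref{thm2}. \qed

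\section{Conclusion}\label{sec8}

We have shown that the Janus black hole of \cite{BGJ} belongs to a family of smooth black holes that covers every finite array of interfaces on a line or a circle. No critical jump or separation exists beyond which regular solutions disappear. For two interfaces on a circle, the entropy exceeds $\pi TL/2G$ at all temperatures, and the excess tends to $2S_I(a)$ at high temperature. For two jumps of the same sign on a line, the excess goes from $S_I(a_1+a_2)$ at low temperature to the smaller value $S_I(a_1)+S_I(a_2)$ at high temperature.

Several questions remain open. The construction gives no closed form, and we have not proved uniqueness for two or more interfaces. The fusion formula (\ref{low}) is unproved for jumps of mixed sign with nonzero sum, because the bound of Lemma \ref{ulow} degenerates as they merge. On a circle the black hole competes with horizonless geometries, and locating the Hawking--Page transition requires a comparison of free energies that we have not made. In higher dimensions the Weyl tensor is no longer controlled by the dilaton gradient, so a new curvature estimate would be needed.

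\appendix
\section{Completion of the fixed point argument}\label{app}

We keep $\Lambda$, $L$ and $\psi$ fixed. All bounds below may depend on them, but not on $\lambda$.

\subsection*{Bounds on the fixed points}

By (\ref{growth})--(\ref{xprime}), the quantities $\rho_c$, $J$, $dx/ds$ and the horizon length lie between positive constants. The slope $|d\rho_c/ds|=J|\tan\vartheta|$ is bounded. The slices are thus uniformly bi-Lipschitz to one fixed annulus. Hence the conformal modulus $Y$ lies between positive constants.

On the slice, $y$ is the harmonic function with boundary values $0$ and $1$. Define
\[
F(N)=\int_0^Ne^{-r^2}dr\bigg/\int_0^\Lambda e^{-r^2}dr\,.
\]
Since $\Delta N=2N$ and $R\ge1$, the function $N/\Lambda$ is subharmonic and $F(N)$ is superharmonic. So $N/\Lambda\le y\le F(N)$. On the outer curve this gives
\[
RF'(\Lambda)\le|\nabla y|=e^{-\sigma}/Y\le R/\Lambda\,,
\]
so $\sigma$ is bounded there.

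Because $\Delta_0\sigma=-Ke^{2\sigma}\ge0$, $\sigma$ is bounded above everywhere. Its Laplacian is then bounded, so it is also bounded below. The Neumann data $\sigma_\nu=He^\sigma$ are bounded, so $\sigma$ is bounded in $C^\alpha$.

Steps 1 and 2 of section \ref{sec43} now bound $N$ in $C^{2,\alpha}$, and $x(z)$ and $\phi$ in $C^{1,\alpha}$. By (\ref{sigmabc}) the Dirichlet data of $\sigma$ are bounded in $C^{1,\alpha}$. Hence $\sigma$ is bounded in $C^{1,\alpha}$.

\subsection*{The fixed point at $\lambda=0$}

Here $\phi=0$, and (\ref{ode}) gives $J=\cosh\rho$ and $N=\sinh\rho$. The outer curve is $\sinh\rho_c=\Lambda$, and the horizon has length $\Lambda L/\sqrt{1+\Lambda^2}$. This geometry determines $Y$ and $\sigma=\sigma(y)$. So there is exactly one fixed point.

An element of the kernel of $1-D{\cal T}_0$ has no dilaton component and satisfies the fixed point equations to first order. The argument for $\Theta=0$ applies unchanged to the first variation of $\Theta$, which is again traceless and divergence free. So the variation preserves (\ref{static}) and $\kappa=1$.

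In Gaussian coordinates, the linearization of (\ref{ode}) then shows that $J$ and $N$ do not vary. The conditions on the outer curve show that $\rho_c$ and the horizon length do not vary either. The variation is therefore an infinitesimal diffeomorphism of the annulus. Such a diffeomorphism changes neither the modulus $Y$ nor the expression for $|\nabla y|=e^{-\sigma}/Y$ as a function of $y$. The variations of $Y$ and $\sigma$ thus vanish, and $1-D{\cal T}_0$ is injective.

\end{document}
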